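# Short proofs of two theorems on sturdiness and intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu, Liu, Feng and Li proved that an IU-family on $n$ points has sturdiness at most $2^{n-4}$. They also determined the largest sum of sizes of two non-empty cross $t$-intersecting separated families. We give short, self-contained proofs of both theorems at full strength. The first needs one pigeonhole step and one double count. The second needs one uncrossing and one shift, and the proof gives more: the maximum is always attained when one family consists of a single set. This determines exactly when the bound in a problem of Frankl, Liu, Wang and Yang holds.

## 1. Introduction

The paper [1] has two independent main theorems. We prove both, and neither proof relies on a quoted result.

### 1.1 Sturdiness of IU-families

A family $\mathcal G\subseteq 2^{[n]}$ is an *IU-family* if $G\cap G'\ne\emptyset$ and $G\cup G'\ne[n]$ for all $G,G'\in\mathcal G$. For distinct $i,j\in[n]$ let
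$$\mathcal G(i,\bar j)=\{G\setminus\{i\}: G\in\mathcal G,\ i\in G,\ j\notin G\}.$$
The *sturdiness* of $\mathcal G$ is $\beta(\mathcal G)=\min_{i\ne j}|\mathcal G(i,\bar j)|$. The following theorem was conjectured by Frankl and Wang [2] and proved in [1].

**Theorem A.** *If $n\ge2$ and $\mathcal G\subseteq2^{[n]}$ is an IU-family, then $\beta(\mathcal G)\le2^{n-4}$.*

**Previous proofs.** The proof in [1] passes to a pair of cross-Sperner families. It derives Seymour's square-root inequality [3] from the Harris–Kleitman inequality [4, 5] by partitioning the cube into four classes, and then deduces a product bound.

The shortest earlier route I know uses Theorem 9 of Frankl and Kupavskii [6], which gives
$$|\mathcal G(i,\bar j)|\,|\mathcal G(j,\bar i)|\le2^{2n-8}.$$
Its proof applies the Harris–Kleitman inequality twice and the AM–GM inequality twice.

**What is new.** No product bound is needed. A pigeonhole step selects one of the two families $\mathcal G(i,\bar j)$, $\mathcal G(j,\bar i)$, and a double count bounds that family alone. The double count is an elementary proof of the one instance of Harris–Kleitman that is required. I claim no novelty for that ingredient, or for the classical idea of taking upward and downward closures. The saving over [6] is modest, but the entire argument, including the part that both earlier proofs quote, takes three short paragraphs.

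### 1.2 Separated families

Let $X_1,\dots,X_k$ be disjoint sets of size $n$, called *parts*. Let $\mathcal H_r$ be the family of $r$-subsets of their union that have at most one element in each part. Thus $|\mathcal H_r|=\binom kr n^r$. Two families are *cross $t$-intersecting* if every member of one meets every member of the other in at least $t$ elements.

Let $d(r,s)$ be the number of members of $\mathcal H_s$ that meet a given member of $\mathcal H_r$ in at least $t$ elements. By symmetry, this number does not depend on the given member.

**Theorem B.** *Let $n\ge2$ and $k\ge\ell\ge\ell'\ge t\ge1$. The maximum of $|\mathcal F|+|\mathcal G|$ over all non-empty cross $t$-intersecting families $\mathcal F\subseteq\mathcal H_\ell$ and $\mathcal G\subseteq\mathcal H_{\ell'}$ is*
$$1+\max\{d(\ell',\ell),\,d(\ell,\ell')\}.$$

**Previous results.** As recounted in [1], Frankl, Liu, Wang and Yang [7] proved the bound $1+d(\ell',\ell)$ for $t=1$, $\ell'\ge2$ and $n>3\ell$, and asked whether it holds for all $n\ge2$. Liu [8] treated the case $\ell=\ell'$.

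To state the general result of [1], fix $v_i\in X_i$ and put $V_a=\{v_1,\dots,v_a\}$. Define
$$\mathcal F_0=\{F\in\mathcal H_\ell:|F\cap V_{\ell'}|\ge t\},\qquad \mathcal G_0=\{V_{\ell'}\},$$
and, for $a\ge1$,
$$\mathcal F_a=\{F\in\mathcal H_\ell:V_a\subseteq F\},\qquad \mathcal G_a=\{G\in\mathcal H_{\ell'}:|G\cap V_a|\ge t\}.$$
Under the hypotheses of Theorem B, it is shown in [1] that
$$|\mathcal F|+|\mathcal G|\le\max\big\{|\mathcal F_a|+|\mathcal G_a| : a=0\ \text{ or }\ \ell'<a\le\ell\big\}.\tag{1}$$
That paper also gives two examples that answer the question of [7] negatively.

The proof in [1] is the only proof of (1) that I know. It has four stages:

1. Shift both families until they are stable.
2. Reduce to a weighted problem about non-uniform families.
3. Solve that problem by the method of necessary intersection points of Gupta, Mogge, Piga and Schülke [9], using a second kind of shifting.
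4. Compare the resulting candidates through binomial sums.

**What is new.** Our proof works directly with the given families and shifts only once. It needs no reduction lemma, weights, necessary intersection points or binomial estimates.

Theorem B implies (1). Indeed, the term $a=0$ in (1) equals $1+d(\ell',\ell)$. If $\ell>\ell'$, the term $a=\ell$ equals $1+d(\ell,\ell')$. If $\ell=\ell'$, these two numbers coincide. Theorem B also shows that the terms with $\ell'<a<\ell$ are never needed, and it yields a complete answer to the question of [7] for every $t$.

**Corollary C.** *The maximum in Theorem B equals $1+d(\ell',\ell)$ if and only if*
$$\binom k\ell n^\ell\ \ge\ \binom k{\ell'}n^{\ell'}.$$
*In particular, this holds whenever $n\ge\ell$.*

**Sources of the ideas.** Step 1 of our proof and the double count for Corollary C follow Wang and Zhang [10]. Their method is related to the use of atoms by Mader and Watkins in the study of vertex-transitive graphs. The general theorem of [10] has a primitivity hypothesis that can fail for separated families, for example when $n=2$, $t=1$ and $k=\ell=\ell'\ge2$. Steps 2 and 3 take the place of that hypothesis. The shift is that of Erdős, Ko and Rado [11].

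## 2. Proof of Theorem A

Let $\mathcal G^\uparrow$ consist of the subsets of $[n]$ that contain a member of $\mathcal G$, and let $\mathcal G^\downarrow$ consist of those contained in a member of $\mathcal G$. By the IU property, neither family contains a set together with its complement. Fix $i\ne j$. The sets containing exactly one of $i,j$ form $2^{n-2}$ complementary pairs, so each of $\mathcal G^\uparrow,\mathcal G^\downarrow$ contains at most $2^{n-2}$ such sets. Hence, after interchanging $i$ and $j$ if necessary, the families
$$\mathcal U=\{S\in\mathcal G^\uparrow:i\in S,\ j\notin S\},\qquad \mathcal D=\{S\in\mathcal G^\downarrow:i\in S,\ j\notin S\}$$
satisfy $|\mathcal U|+|\mathcal D|\le2^{n-2}$.

Let $R=[n]\setminus\{i,j\}$, and for $T\subseteq R$ put $\mathcal D_T=\{S\triangle T:S\in\mathcal D\}$. Adding an element $z\in R\setminus T$ to $T$ cannot decrease $|\mathcal U\cap\mathcal D_T|$. Indeed, suppose a set $S\in\mathcal U\cap\mathcal D_T$ is lost, which means that $S\triangle\{z\}\notin\mathcal D_T$. Since $z\notin T$, the family $\mathcal D_T$ is closed under deleting $z$, so $z\notin S$. Then $S\cup\{z\}$ is gained: it lies in $\mathcal U\cap\mathcal D_{T\cup\{z\}}$ and not in $\mathcal D_T$. It follows that $|\mathcal U\cap\mathcal D_T|\ge|\mathcal U\cap\mathcal D|\ge|\mathcal G(i,\bar j)|$ for every $T\subseteq R$.

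Each pair $(S,S')\in\mathcal U\times\mathcal D$ satisfies $S=S'\triangle T$ for exactly one $T\subseteq R$. Therefore
$$2^{n-2}\,|\mathcal G(i,\bar j)|\ \le\ \sum_{T\subseteq R}|\mathcal U\cap\mathcal D_T|\ =\ |\mathcal U|\,|\mathcal D|\ \le\ \Big(\frac{|\mathcal U|+|\mathcal D|}{2}\Big)^2\ \le\ 2^{2n-6},$$
and so $\beta(\mathcal G)\le|\mathcal G(i,\bar j)|\le2^{n-4}$. ∎

## 3. Proof of Theorem B

A *symmetry* is a permutation of $X_1\cup\dots\cup X_k$ that maps each part onto a part. Symmetries preserve each $\mathcal H_r$.

Call $(\mathcal A,\mathcal B)$ *admissible* if the two families are non-empty and cross $t$-intersecting, with one contained in $\mathcal H_\ell$ and the other in $\mathcal H_{\ell'}$, **in either order**. Let $M$ be the maximum of $|\mathcal A|+|\mathcal B|$ over admissible pairs. Call an admissible pair *optimal* if its sum is $M$ and, subject to this, $|\mathcal A|$ is as small as possible. Since the order can be reversed, an optimal pair has $2|\mathcal A|\le M$. We show that $|\mathcal A|=1$.

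**Step 1.** *If $(\mathcal A,\mathcal B)$ is optimal and $g$ is a symmetry, then $g\mathcal A$ is equal to $\mathcal A$ or disjoint from it.*

Suppose not. The pairs
$$(\mathcal A\cap g\mathcal A,\ \mathcal B\cup g\mathcal B)\qquad\text{and}\qquad(\mathcal A\cup g\mathcal A,\ \mathcal B\cap g\mathcal B)$$
are both cross $t$-intersecting, and their four sizes add up to $2M$. The first pair is admissible and its first family is smaller than $\mathcal A$, so its sum is less than $M$. The second pair therefore has sum greater than $M$, which forces $\mathcal B\cap g\mathcal B=\emptyset$. But then its sum is $|\mathcal A\cup g\mathcal A|\le2|\mathcal A|\le M$, a contradiction.

**Step 2.** *There is an optimal pair in which all members of the first family have a common element.*

Let $(\mathcal A,\mathcal B)$ be optimal, and choose $F\in\mathcal A$ and $G\in\mathcal B$ with $|F\cap G|$ minimum. Take $x\in F\cap G$ and another element $y$ of the same part; this is possible because $t\ge1$ and $n\ge2$. Let $\tau$ be the transposition of $x$ and $y$. Then $|\tau F\cap G|=|F\cap G|-1$, so $\tau F\notin\mathcal A$. By Step 1,
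$$\mathcal A\cap\tau\mathcal A=\emptyset.\tag{2}$$

Now shift once. In each of $\mathcal A$ and $\mathcal B$, replace every member $S$ containing $y$ by $\tau S$, unless $\tau S$ already belongs to that family. The resulting families $\mathcal A^*,\mathcal B^*$ have the same sizes as $\mathcal A,\mathcal B$ and lie in the same $\mathcal H_r$'s. By (2), every member of $\mathcal A$ contains $x$ or $y$, and every member containing $y$ is replaced. Thus all members of $\mathcal A^*$ contain $x$.

It remains to check the standard fact that the shifted pair is cross $t$-intersecting. Let $A^*\in\mathcal A^*$ and $B^*\in\mathcal B^*$ come from $A\in\mathcal A$ and $B\in\mathcal B$.

- If $y\notin B^*$, then $A^*,B^*$ arise from $A,B$ by replacing $y$ with $x$ wherever it occurs. Hence $|A^*\cap B^*|\ge|A\cap B|\ge t$.
- If $y\in B^*$, then $B^*=B$ and $\tau B\in\mathcal B$. Hence $|A^*\cap B^*|$, which equals $|A\cap B|$ or $|A\cap\tau B|$, is at least $t$.

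So $(\mathcal A^*,\mathcal B^*)$ is the required optimal pair.

**Step 3.** *If $(\mathcal A,\mathcal B)$ is optimal and all members of $\mathcal A$ contain $x$, then $|\mathcal A|=1$.*

Let $F\in\mathcal A$ and $x'\in F\setminus\{x\}$. Exchange the parts containing $x$ and $x'$ by a bijection that matches $x$ with $x'$. This is a symmetry $g$ with $gF=F$, so $g\mathcal A=\mathcal A$ by Step 1. Hence all members of $\mathcal A$ contain $g(x)=x'$. As $x'$ was arbitrary, they all contain $F$. They all have size $|F|$, so $\mathcal A=\{F\}$.

Thus $M$ is attained by a single set together with all the sets of the other prescribed size that meet it in at least $t$ elements. Both choices for the size of the single set give admissible pairs, since $\ell,\ell'\ge t$. Hence $M=1+\max\{d(\ell',\ell),d(\ell,\ell')\}$. ∎

## 4. Proof of Corollary C

Counting the pairs $(F,G)\in\mathcal H_\ell\times\mathcal H_{\ell'}$ with $|F\cap G|\ge t$ in two ways gives
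$$|\mathcal H_\ell|\,d(\ell,\ell')=|\mathcal H_{\ell'}|\,d(\ell',\ell)>0.$$
So $d(\ell',\ell)\ge d(\ell,\ell')$ if and only if $|\mathcal H_\ell|\ge|\mathcal H_{\ell'}|$, which is the stated condition. For $r<\ell$ we have
$$\frac{|\mathcal H_{r+1}|}{|\mathcal H_r|}=\frac{n(k-r)}{r+1}\ge\frac n\ell,$$
so the condition holds when $n\ge\ell$. ∎

When $k=\ell$ and $\ell'=\ell-1$, the condition is exactly $n\ge\ell$. The counterexample $(n,k,\ell,\ell',t)=(2,3,3,2,1)$ of [1] is of this kind. There $d(2,3)=6$ and $d(3,2)=9$, so the maximum is $10$, whereas the bound proposed in [7] is $7$.

## References

[1] Y. Wu, Z. Liu, L. Feng and Y. Li, Two results on set families: Sturdiness and intersection, *J. Combin. Theory Ser. A* 220 (2026), 106153; arXiv:2508.19723.

[2] P. Frankl and J. Wang, The maximum sturdiness of intersecting families, arXiv:2412.07090.

[3] P. D. Seymour, On incomparable collections of sets, *Mathematika* 20 (1973), 208–209.

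[4] T. E. Harris, A lower bound for the critical probability in a certain percolation process, *Proc. Cambridge Philos. Soc.* 56 (1960), 13–20.

[5] D. J. Kleitman, Families of non-disjoint subsets, *J. Combin. Theory* 1 (1966), 153–155.

[6] P. Frankl and A. Kupavskii, Perfect matchings in down-sets, arXiv:2201.03865.

[7] P. Frankl, E. L. L. Liu, J. Wang and Z. Yang, Non-trivial $t$-intersecting separated families, *Discrete Appl. Math.* 342 (2024), 124–137.

[8] E. L. L. Liu, The maximum sum of the sizes of cross $t$-intersecting separated families, *AIMS Math.* 8 (2023), 30910–30921.

[9] P. Gupta, Y. Mogge, S. Piga and B. Schülke, $r$-cross $t$-intersecting families via necessary intersection points, *Bull. London Math. Soc.* 55 (2023), 1447–1458.

[10] J. Wang and H. Zhang, Nontrivial independent sets of bipartite graphs and cross-intersecting families, *J. Combin. Theory Ser. A* 120 (2013), 129–141; arXiv:1101.2257.

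[11] P. Erdős, C. Ko and R. Rado, Intersection theorems for systems of finite sets, *Quart. J. Math. Oxford* (2) 12 (1961), 313–320.
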